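\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A counting proof for the coloring game on matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matroid coloring, Game coloring, Game arboricity, Contraction.}

\begin{abstract}
The \emph{chromatic number} $\chi(M)$ of a loopless matroid $M$ is the least number of independent sets that cover it. If Alice and Bob take turns coloring elements, keeping every color class independent, then the least number of colors with which Alice can force a complete coloring is the \emph{game chromatic number} $\chi_g(M)$.

Laso\'n proved that $\chi_g(M)\leq 2\chi(M)$. We give a simpler proof of his theorem, in its general form with one matroid for each color. The proof is an induction that keeps track of a single integer. We also show that the bound is attained: for every $k\geq 3$ there is a graphic matroid with $\chi=k$ and $\chi_g=2k$. This answers a question of Laso\'n.
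\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a loopless matroid on a finite set $E$ (for terminology see \cite{Ox92}). A coloring of some or all elements of $E$ is \emph{proper} when each color class is independent. The fewest colors that allow a proper coloring of all of $E$ is the \emph{chromatic number} $\chi(M)$. For the cycle matroid $M(G)$ of a graph $G$ this is the \emph{arboricity} of $G$. Edmonds \cite{Ed65} determined $\chi(M)$ from the rank function, and Seymour \cite{Se98} showed that it does not increase when every element is given its own list of colors.

This note concerns the following game. A set of colors is fixed, and two players, Alice and Bob, move in turn. A move gives a color to one uncolored element, and it is \emph{legal} if the coloring stays proper. Play stops when no legal move is left. Alice wins if all of $E$ is then colored, and Bob wins if not. The \emph{game chromatic number} $\chi_g(M)$ is the least number of colors with which Alice, moving first, can force a win. Our results hold equally when Bob moves first.

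The corresponding game on the vertices of a graph goes back to Brams (see \cite{Ga81}) and Bodlaender \cite{Bo91}. Bartnicki, Grytczuk and Kierstead \cite{BaGrKi08} introduced the game for graphic matroids. They proved that $\chi_g\leq 3\chi$ in this class, and found examples with $\chi=k$ and $\chi_g\geq 2k-2$. Laso\'n \cite{La17} (see also \cite{La15}) proved that $\chi_g(M)\leq 2\chi(M)$ for all loopless matroids. He deduced this from a theorem in which each color has its own matroid, and that theorem was later applied to cooperative colorings \cite{BaCzGrMi23}. He also gave transversal matroids with $\chi=k$ and $\chi_g\geq 2k-1$ for $k\geq 3$, and asked whether $\chi_g\leq 2\chi-1$ always holds.

Laso\'n's proof, the only one we know of, fixes a double covering of $E$ by independent sets. For every color it maintains the independence of the color class together with the uncolored part of the corresponding covering set. Bob's moves are split into those that preserve this property and those that break it. In the second case an exchange argument finds a reply for Alice, which is then checked to restore the property.

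In Theorem \ref{alice} we prove a slightly stronger statement, in which the double covering may be one element short. Only the total size of the covering sets then has to be followed. A move of Alice lowers it by one, a move of Bob lowers it by at most three, and Alice finds her move by parity. No condition on the color classes is carried along, and all moves of Bob are treated alike. The use of several matroids is taken from \cite{La17}, and induction by contraction and deletion was used by Laso\'n for a different game in \cite{La14}. The moves we obtain for Alice are of the same kind as his; it is the proof that they win that is simplified.

In Theorem \ref{bob} we show that the bound cannot be improved for any value $\chi\geq 3$, even for graphic matroids. Hence the answer to Laso\'n's question is negative.

\section{A counting strategy for Alice}

Let $M_1,\dots,M_d$ be matroids, possibly with loops, on a common set $E$. In the \emph{game on} $M_1,\dots,M_d$ the colors are $1,\dots,d$, and the class of color $i$ has to stay independent in $M_i$. The other rules are unchanged. Once an element $e$ receives color $i$, what remains is a game of the same kind on $E\setminus e$, with $e$ contracted in $M_i$ and deleted from the other matroids. Indeed, a set $X\subseteq E\setminus e$ is independent in $M_i/e$ exactly when $X\cup e$ is independent in $M_i$.

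A \emph{packing} is a sequence of sets $V_1,\dots,V_d$ such that each $V_i$ is independent in $M_i$ and no element lies in more than two of the sets. Its \emph{size} is $|V_1|+\dots+|V_d|$. A packing of size $2|E|$ covers every element exactly twice, and the existence of one is the hypothesis of \cite[Theorem 1]{La17}.

\begin{theorem}\label{alice}
Let $M_1,\dots,M_d$ be matroids on a set $E$ with $n$ elements. Alice has a winning strategy in the game on $M_1,\dots,M_d$ if
\begin{enumerate}
\item[(a)] she moves first and there is a packing of size at least $2n-1$, or
\item[(b)] Bob moves first and there is a packing of size $2n$.
\end{enumerate}
In particular, a covering of each element by exactly two sets $V_i$, with $V_i$ independent in $M_i$, lets her win whoever starts, and $\chi_g(M)\leq 2\chi(M)$ for every loopless matroid $M$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ Alice has already won, so let $n\geq 1$.

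(a) Shrink the packing to size exactly $2n-1$. This number is odd, so some element $e$ lies in just one of the sets, say $V_i$. Alice colors $e$ with $i$. As $V_i\setminus e$ is independent in $M_i/e$, removing $e$ leaves a packing of size $2(n-1)$ for the remaining game, and (b) applies.

(b) The packing is nonempty, so Bob has a legal move. Say he colors $e$ with $i$. Remove $e$ from the two sets that contain it. Contracting one element lowers the rank of a set by at most one, so removing at most one more element from $V_i$ makes it independent in $M_i/e$. This leaves a packing of size at least $2n-3=2(n-1)-1$ for the remaining game, and (a) applies.

For the last claim take $2\chi(M)$ copies of $M$, partition $E$ into $\chi(M)$ independent sets, and use each of these sets twice.
\end{proof}

The list version of the bound, also due to Laso\'n \cite{La17}, follows as well. Here each element $e$ has a list $L(e)$, and both players must take its color from that list. Let $\ch_g(M)$ be the least $m$ such that Alice can force a win for all lists of size $m$. Like Laso\'n, we use Seymour's theorem \cite{Se98}: a loopless matroid $N$ has a proper coloring from any lists of size at least $\chi(N)$.

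\begin{corollary}
Every loopless matroid $M$ satisfies $\ch_g(M)\leq 2\chi(M)$.
\end{corollary}

\begin{proof}
Consider lists $L(e)\subseteq\{1,\dots,d\}$ of size $2\chi(M)$. The list game is the game on $M_1,\dots,M_d$, where $M_i$ is $M$ with every element whose list omits $i$ turned into a loop. Form $N$ from $M$ by replacing each $e$ with two parallel copies, both with list $L(e)$. Then $\chi(N)\leq 2\chi(M)$, so $N$ has a proper coloring from these lists. Let $V_i$ consist of the elements having a copy of color $i$. Parallel copies get different colors, so $V_1,\dots,V_d$ is a packing of size $2|E|$, and Theorem \ref{alice} applies.
\end{proof}

\section{A two-stage strategy for Bob}

We now construct graphs, with parallel edges, whose cycle matroids attain the bound. As in the example of \cite{La17}, Bob makes colors unusable on a dense set by playing outside it. Here the dense set is a bundle of parallel edges. He first prepares his attack on many bundles, working on two per move while Alice can defend only one. This part is in the spirit of the box game of Chv\'atal and Erd\H{o}s \cite{ChEr78}.

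Fix $k\geq 3$. Start with a vertex $u$ and $3^{2k-1}+1$ further vertices, called \emph{terminals}. Join each terminal to $u$ by $k$ parallel edges. Then, for every unordered pair of distinct terminals $v,v'$ and every $i\in\{1,\dots,2k-1\}$, add a new vertex $w(v,v',i)$ and join it to each of $u$, $v$ and $v'$ by one edge. Call the resulting graph $G_k$.

\begin{theorem}\label{bob}
For every $k\geq 3$ we have $\chi(M(G_k))=k$ and $\chi_g(M(G_k))=2k$.
\end{theorem}

\begin{proof}
Parallel edges need different colors, so $\chi\geq k$. Conversely, use all $k$ colors on each bundle and three different colors at each vertex $w(v,v',i)$. Every color class is then a star with pendant edges attached, so $\chi=k$. By Theorem \ref{alice} it remains to show that Alice cannot force a win with colors $1,\dots,h$ when $h\leq 2k-1$. Suppose she can, and let her follow a winning strategy. Then, however Bob plays, all edges are eventually colored.

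\emph{First stage.} Assign each edge to one terminal: an edge incident with a terminal goes to that terminal, and the edge $uw(v,v',i)$ goes to either one of $v,v'$. A terminal is \emph{clean} as long as Alice has colored no edge assigned to it. Thus each of her moves spoils at most one clean terminal. In this stage Bob only makes moves that color an edge $uw(v,v',i)$ with $i$. We say that such a move \emph{marks} $v$ and $v'$ with $i$.

We claim that for $i=0,1,\dots,h$ in turn, Bob can reach a position in which he is to move, he has used no color above $i$, and at least $3^{h-i}$ clean terminals are marked with all of $1,\dots,i$. For $i=0$ this holds at his first turn. Suppose it holds for $i-1$. Put $m=3^{h-i}$, and let $S$ be a set of $3m$ clean terminals marked with $1,\dots,i-1$. In each of the next $m$ rounds Bob picks two clean terminals $v,v'\in S$ not yet marked with $i$, and marks them with $i$. Such a pair exists, because a round removes at most three candidates. The move is legal, because all edges at $w(v,v',i)$ are still uncolored. After these rounds $2m$ terminals of $S$ are marked with $i$, and Alice has spoiled at most $m$ of them. This proves the claim.

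\emph{Second stage.} By the claim for $i=h$, Bob is to move and there is a terminal $v$ at which all edges are uncolored. Moreover, $u$ and $v$ have distinct common neighbors $w_1,\dots,w_h$ such that $uw_i$ has color $i$. Call it an \emph{attack} to color $vw_i$ with $i$. From now on Bob makes a legal attack whenever there is one, and otherwise any legal move.

Consider the final coloring of this play. The edges between $u$ and $v$ have $k$ different colors. Let $A$ be the set of these colors, and for $i\in A$ let $p_i$ be the edge between $u$ and $v$ of color $i$. For $i\in A$ Bob never attacks with $i$, since the triangle $p_i,uw_i,vw_i$ would be monochromatic. Yet this attack is legal as long as $p_i$ and $vw_i$ are both uncolored. Otherwise a path of color $i$ would already join $v$ to $w_i$, so one would also join $v$ to $u$, and $p_i$ could never receive color $i$.

The $k$ pairs $\{p_i,vw_i\}$, $i\in A$, are disjoint, and Bob's attacks touch none of them. Alice needs $k$ moves to touch them all, and Bob moves first in this stage. Hence his first $k$ moves in it are all attacks. They use $k$ different colors outside $A$, so $h\geq 2k$, a contradiction.
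\end{proof}

If $\chi(M)=1$, then every move is legal and $\chi_g(M)=1$. The construction needs $k\geq 3$ because the vertices $w(v,v',i)$ have degree three. So one case is left undecided.

\begin{question}
Is there a matroid $M$ with $\chi(M)=2$ and $\chi_g(M)=4$?
\end{question}

\end{document}
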